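\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

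\title[Control problem for the Landau and Boltzmann equations]
{Control problem for the Landau and non-cutoff Boltzmann equations with sparse
sensor sets of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the collision kernels for which the linearized Landau and
non-cutoff Boltzmann equations are null-controllable, in arbitrarily short time,
from every thick set of velocities. The condition is $\min\{2s,\gamma+2s\}>1$,
with $s=1$ for the Landau operator. In this range the sensor set may have
arbitrarily small volume, and the nonlinear equation is locally controllable to
the Maxwellian. In contrast to the Kolmogorov equation, the Landau equation with
Maxwellian molecules loses small-time controllability if the sensor set misses a
spatial slab. The proofs continue the symmetries of the collision operator to
complex parameters.
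\end{abstract}
\maketitle

\section{Introduction}

We study null-controllability of the Landau equation and of the Boltzmann
equation without angular cutoff near a Maxwellian, for positions $x\in\TT^3$ and
velocities $v\in\RR^3$. The kernel is described by the exponent $\gamma$ of the
relative speed and the order $2s$ of the diffusion in $v$. The decisive quantity
turns out to be
\[
 \sigma=\min\{2s,\gamma+2s\}.
\]
If $\sigma>1$, small perturbations can be removed in any time $T>0$ by a source
acting in $\TT^3\times\omega$, provided that for some $\rho,K>0$ and
$a\in[0,\sigma-1)$
\begin{equation}\label{eq:intro}
 |\omega\cap\Lambda_\rho(v)|\ge e^{-K(1+|v|^a)}\quad\text{for all } v\in\RR^3 .
\end{equation}
Here $\Lambda_\rho(v)$ is the cube of side $\rho$ centered at $v$. For $a>0$ an
example is
\[
 \omega=\bigcup_{j\in\ZZ^3}\Lambda_{\eps\exp(-|j|^a)}(j),
\]
whose volume is $O(\eps^3)$. Sets satisfying \eqref{eq:intro} with $a=0$ are
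called \emph{thick}. If $\sigma\le1$, controllability fails even from some thick
sets.

Null-controllability is well understood for the Kolmogorov and
Kramers--Fokker--Planck equations and for their fractional variants, which serve
as simplified models of collisions. To our knowledge the question was open for
the collision operators themselves, already at the linearized level. They are
nonlocal and have unbounded anisotropic coefficients, and the explicit formulas
behind the results for the models are not available. The answer differs from
what the models suggest in two respects. There is a second threshold at
$\gamma+2s=1$, and spatial gaps in the sensor set can be fatal.

Our starting point is an idea of Dicke, Seelmann, and Veseli\'c \cite{DSV}. They
compare a quadratic generator with a partial harmonic oscillator. Solutions are
then analytic in all variables and decay in the confined ones, and this decay
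pays for a sensor set that thins out in the confined directions. We carry the
idea over to collision operators, with $v$ confined and $x$ free. The main new
ingredient is the source of the dissipation estimate. We follow the solution in
an accelerated frame with \emph{complex} velocity, where Galilean invariance
reduces everything to the standard trilinear estimate. Complex rotations and
dilations then lead to the negative results.

Section~\ref{sec:model} fixes the setting and reviews earlier work, and
Section~\ref{sec:main} states the results. The dissipation estimate and the
matching uncertainty relation are proved in Sections~\ref{sec:diss}
and~\ref{sec:ucp}, and combined in Section~\ref{sec:obs}.
Section~\ref{sec:neg} treats the obstructions.

\section{Model, earlier results, and aims}\label{sec:model}

Let $\TT=\RR/2\pi\ZZ$ and $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The Boltzmann
operator is
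\[
 Q(F,G)(v)=\int_{\RR^3}\int_{\mathbb S^2}|v-v_*|^\gamma\,\mathsf b(\cos\theta)
 \bigl(F(v_*')G(v')-F(v_*)G(v)\bigr)\,de\,dv_*,
\]
where $v',v_*'=\frac12(v+v_*\pm|v-v_*|e)$ and $\theta$ is the angle between $e$
and $v-v_*$. We assume that $\mathsf b$ is continuous and positive for
$0<\theta\le\pi/2$ and zero otherwise, that $\theta^{2+2s}\mathsf b(\cos\theta)$
has a positive limit at $\theta=0$, and that
\[
 0<s<1,\qquad \max\{-3,-2s-3/2\}<\gamma\le1 .
\]
The Landau operator, for which we set $s=1$ and allow $-3\le\gamma\le1$, is
\[
 Q(F,G)=\nabla\cdot\bigl((\mathsf a*F)\nabla G-(\mathsf a*\nabla F)G\bigr),
 \qquad \mathsf a(z)=|z|^\gamma(|z|^2I-z\otimes z).
\]
Put $\Gamma(f,g)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}g)$ and
$\cL=-\Gamma(\mu^{1/2},\cdot)-\Gamma(\cdot,\mu^{1/2})$. For $F=\mu+\mu^{1/2}f$
the controlled kinetic equation and its linearization read
\begin{align}
 \partial_tf+v\cdot\nabla_xf+\cL f&=\Gamma(f,f)+\chi h,\label{eq:nonlin}\\
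 \partial_tf+v\cdot\nabla_xf+\cL f&=\chi h.\label{eq:lin}
\end{align}
Here $h$ is the control, and the \emph{sensor}
$\chi\colon\TT^3\times\RR^3\to[0,1]$ is measurable, for instance the indicator
function of a sensor set.

We write $\norm\cdot$ for $L^2$-norms and $\norm\cdot_n$ for the norm of
$X_n=H^n(\TT^3;L^2(\RR^3))$. The operator $\cL$ is symmetric and nonnegative on
the Schwartz space $\cS$. Let $V\subset L^2(\RR^3)$ be the closure of $\cS$ under
$\norm f_V^2=\norm f^2+\langle\cL f,f\rangle$, and denote the Friedrichs
extension again by $\cL$. We use the following known estimates, see
\cite[Section~2]{Guo} for the Landau operator and
\cite[Propositions~2.1, 2.2]{AMUXY1}, \cite[Theorem~1.2]{AMUXY2} for the
Boltzmann operator; cf.\ also \cite{GS}.

\begin{proposition}\label{prop:known}
For $f,g,h\in\cS$ we have
\begin{gather}
 \norm{\langle v\rangle^{\gamma/2}f}_{H^s}+\norm{\langle v\rangle^{\gamma/2+s}f}
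 \lesssim\norm f_V\lesssim\norm{\langle v\rangle^{\gamma/2+s}f}_{H^s}+\norm f,
 \label{eq:V}\\
 |\langle\Gamma(f,g),h\rangle|\lesssim
 \bigl(\norm f\norm g_V+\norm f_V\norm g\bigr)\norm h_V.\label{eq:tri}
\end{gather}
\end{proposition}

Suppose that $\sigma>1$. Then \eqref{eq:V} gives
$\norm f_{H^{\sigma/2}}+\norm{\langle v\rangle^{\sigma/2}f}\lesssim\norm f_V$;
for $\gamma<0$ one interpolates between the two terms on the left of
\eqref{eq:V}. Hence $v_j$ and $\partial_{v_j}$ map $V$ to $V'$, and
\begin{equation}\label{eq:sub}
 |\langle v_jf,f\rangle|+|\langle\partial_{v_j}f,f\rangle|
 \lesssim\norm f_V^{2/\sigma}\norm f^{2-2/\sigma}.
\end{equation}

Call $\cP\in L^\infty(0,t;\mathcal B(V,V'))$ \emph{coercive} if
$\Re\langle\cP(\tau)g,g\rangle\ge c\norm g_V^2-C\norm g^2$ with $c>0$. By Lions'
theorem \cite{LM}, the map $g\mapsto(\partial_\tau g+\cP g,g(0))$ is then an
isomorphism from $L^2(0,t;V)\cap H^1(0,t;V')$ onto $L^2(0,t;V')\times L^2$. In
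particular, solutions depend holomorphically on $\cP$ and on the data. For
$\sigma>1$ this applies to
\[
 P_\xi=i\xi\cdot v+\cL,\qquad \xi\in\CC^3 .
\]
The semigroup $\cT(t)$ of \eqref{eq:lin} acts as $e^{-tP_k}$ on the $k$-th
Fourier coefficient in $x$ and is a contraction on each $X_n$.

Equation \eqref{eq:lin} is \emph{null-controllable} in $X_n$ in time $T$, with
cost $K_T$, if for each $f(0)\in X_n$ some $h$ with
$\norm h_{L^2(0,T;X_n)}\le K_T\norm{f(0)}_n$ yields $f(T)=0$. Unless stated
otherwise, $n=0$. The adjoint of $\cT(t)$ arises from the reflection
$x\mapsto-x$, under which all our hypotheses on $\chi$ are invariant. By duality
we may therefore study the observability inequality
\begin{equation}\label{eq:obs}
 \norm{\cT(T)g}_{-n}^2\le K_T^2\int_0^T\norm{\chi\cT(t)g}_{-n}^2\,dt .
\end{equation}
For $\sigma\le1$ we need only the equation for the $x$-average of $f$. It shows
that null-controllability implies \eqref{eq:obs} with $n=0$ for $g$ independent
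of $x$, in which case $\cT(t)g=e^{-t\cL}g$.

Let us recall what is known for the model equations on the whole phase space.
The Kolmogorov and Kramers--Fokker--Planck equations are null-controllable in
any time from thick subsets of phase space, see \cite{LRM,BPS,Al}. By
\cite{DSV}, the density may even decay like $\exp(-|\cdot|^a)$, $a<1$, in the
confined directions. The fractional Kolmogorov equation, with diffusion
$(-\Delta_v)^s$, is null-controllable from thick sets if $s>1/2$ \cite{AB},
whereas the fractional heat equation is not if $s<1/2$ \cite{Koe}. The positive
results use the Lebeau--Robbiano method, which needs smoothing beyond
analyticity in every variable.

Such smoothing is known for the spatially homogeneous Landau equation with
$\gamma=0$ \cite{MX1}. For the inhomogeneous equations with $\gamma\ge0$ and
$s\ge1/2$, the results of \cite{MX2,CLX,ChLX} give analyticity, with a radius
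that tends to zero with $t$; see also \cite{LLW}. This regularity is that of the
half-heat equation and does not suffice for null-controllability. Our aims are
to find an estimate that does suffice, and to identify the kernels for which
none can exist.

\section{Main results}\label{sec:main}

Fix $\delta>0$. If $f$ extends holomorphically to
$\{|\Im x|<\delta t,\ |\Im v|<\delta\}$, set
\[
 \cN_t(f)=\sup\bigl\{\norm{e^{-z\cdot v/2}f(x+y,v+z)}_{L^2(\TT^3\times\RR^3)}:
 y,z\in\CC^3,\ |y|<\delta t,\ |z|<\delta\bigr\}.
\]
Imaginary shifts measure analyticity, and real $z$ measure decay in $v$. The
point of the first result is that the radius in $v$ does not depend on $t$.

\begin{theorem}[Dissipation estimate]\label{thm:diss}
Let $\sigma>1$ and $m=1/(\sigma-1)$. There are $\delta,C>0$ such that
\[
 \cN_t(\cT(t)g)\le\exp(Ct^{-m})\norm g_{-2}
 \quad\text{for all } g\in X_{-2},\ 0<t\le1 .
\]
\end{theorem}

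It is complemented by an uncertainty relation for the following sensors.

\begin{hypothesis}
There are $\rho,K>0$, $a\in[0,\sigma-1)$, and $b\in[0,1)$ such that
\[
 \frac1{r^3\rho^3}\int_{\Lambda_r(x)\times\Lambda_\rho(v)}\chi^2
 \ge\exp\bigl(-K(r^{-b}+|v|^a)\bigr)
 \quad\text{for all } x\in\TT^3,\ v\in\RR^3,\ 0<r\le1 .
\]
\end{hypothesis}

\begin{theorem}[Uncertainty relation]\label{thm:ucp}
Assume \textup{(H)}. There is $C>0$ such that for $0<t\le1$, $L\ge1$, and
$\cN_t(f)<\infty$,
\[
 \norm f\le Ce^{-L}\cN_t(f)+\exp\bigl(CL(t^{-b}+L^a)\bigr)\norm{\chi f}.
\]
\end{theorem}

\begin{example}
Sets $\TT^3\times\omega$ with \eqref{eq:intro} satisfy (H) with $b=0$. So does
\[
 \bigl\{(x,v):\operatorname{dist}(x-v,2\pi\ZZ^3)<\eps e^{-|v|^a}\bigr\},
\]
which at each velocity observes only one small ball in space. With $b>0$, the
factor $\TT^3$ may be replaced by suitable dense open sets of small measure.
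\end{example}

Call $\chi$ \emph{regular} if $\partial_x^\alpha\chi$ is bounded for
$|\alpha|\le2$. This holds for every sensor independent of $x$.

\begin{theorem}[Null-controllability]\label{thm:control}
Let $\sigma>1$ and assume \textup{(H)}. There are $C,q>0$ such that the
following holds for all $0<T\le1$.
\begin{enumerate}[(a)]
\item Equation \eqref{eq:lin} is null-controllable in time $T$ with cost
$\exp(CT^{-q})$ in $X_0$ and, if $\chi$ is regular, in $X_2$.
\item If $\chi$ is regular and $\norm{f_0}_2\le\exp(-CT^{-q})$, there is
$h\in L^2(0,T;X_2)$ such that \eqref{eq:nonlin} has a solution
$f\in C([0,T];X_2)\cap L^2(0,T;H^2(\TT^3;V))$ with $f(0)=f_0$ and $f(T)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Obstructions]\label{thm:neg}
Equation \eqref{eq:lin} is not null-controllable in time $T$ in each of the
following cases, where $\ell>0$ is arbitrary.
\begin{enumerate}[(a)]
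\item $\chi$ vanishes on the shells $||v|-R_j|<\ell$ for some $R_j\to\infty$,
and either $\gamma+2s<1$, or $\gamma+2s=1$ and $T$ is small.
\item $\chi$ vanishes for $v$ in a ball of radius $\ell$, and either $s<1/2$, or
$s=1/2$ and $T$ is small.
\item $Q$ is the Landau operator with $\gamma=0$, $\chi$ vanishes for
$|x_1|<\ell$, and $T$ is small.
\end{enumerate}
\end{theorem}

The complement of a ball is thick, and so is that of the shells with $R_j=2^j$.
This gives the announced characterization.

\begin{corollary}[Threshold]
Equation \eqref{eq:lin} is null-controllable in every time $T>0$ from every set
$\TT^3\times\omega$ with thick $\omega$ if and only if
$\min\{2s,\gamma+2s\}>1$.
\end{corollary}

\begin{remark}
For the Landau equation the condition is $\gamma>-1$. It includes Maxwellian
molecules and hard potentials, where all $a<1$ are allowed, as in \cite{DSV}.
The Coulomb case $\gamma=-3$ and the inverse power laws $\gamma=1-4s$ fall under
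Theorem~\ref{thm:neg}\,(a) for every $T$.

Part (c) shows that the small spatial scales in (H) cannot be dropped in
general. We do not prove (c) for other kernels with $\sigma>1$, and in
Theorem~\ref{thm:control}\,(b) we make no claim about the sign of
$\mu+\mu^{1/2}f$.
\end{remark}

\section{Dissipation estimate}\label{sec:diss}

\subsection{Complex similarities}

Continuing a symmetry group to complex parameters is a classical device of
spectral theory \cite{AC}. We apply it to the \emph{similarities}
\[
 Av=Sv+z,\qquad S=e^{\alpha I+\Omega},
\]
with $\alpha\in\CC$, $z\in\CC^3$, and $\Omega$ a complex antisymmetric matrix.
The \emph{size} of $A$ is $|\alpha|+\norm\Omega+|z|$. For real $A$, a change of
variables gives, for both collision operators,
\begin{equation}\label{eq:cov}
 Q(F,G)\circ A=e^{(3+\gamma)\alpha}Q(F\circ A,G\circ A).
\end{equation}
Define, whenever it makes sense, $B_Af=\mu^{-1/2}((\mu^{1/2}f)\circ A)$, and put
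\[
 \phi_A=B_A\mu^{1/2},\qquad
 \cL_A=-e^{(3+\gamma)\alpha}\bigl(\Gamma(\phi_A,\cdot)+\Gamma(\cdot,\phi_A)\bigr).
\]
A \emph{Gaussian datum} is a finite sum of functions
$p(v)e^{-\beta|v|^2+w\cdot v}$ with a polynomial $p$, $\beta\ge1/4$, and
$w\in\CC^3$. These are dense in $L^2$ and include $\mu^{1/2}$.

\begin{lemma}\label{lem:sim}
There is $\delta_0>0$ with the following properties for $A$ of size less than
$\delta_0$.
\begin{enumerate}[(a)]
\item For Gaussian data $f_0$, the maps $A\mapsto B_Af_0\in\cS$ and
$A\mapsto\cL_A\in\mathcal B(V,V')$ are holomorphic, and
\begin{equation}\label{eq:coer}
 \Re\langle\kappa\cL_Ag,g\rangle\ge\tfrac12\norm g_V^2-\norm g^2
 \quad\text{if }|\kappa-1|<\delta_0 .
\end{equation}
\item If $A$ is real and $\alpha>0$, then $B_A$ is bounded on $L^2$, $V$, and
$V'$, locally uniformly in $A$, and $B_A\cL=\cL_AB_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $Sv\cdot Sv=e^{2\alpha}|v|^2$, the quadratic part of the exponent of
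$B_Af_0$ is $(\frac14-(\beta+\frac14)e^{2\alpha})|v|^2$. Its real part is
negative for small $\alpha$. Thus $B_Af_0$, and in particular $\phi_A$, is
holomorphic with values in $\cS\subset V$. By \eqref{eq:tri}, $\cL_A$ is
holomorphic and $\norm{\kappa\cL_A-\cL}_{V\to V'}\le1/2$ if $\delta_0$ is small.

(b) Both $B_A$ and its adjoint consist of an affine change of variables and
multiplication by a decaying Gaussian. They map $\langle v\rangle^{-\gamma/2}H^s$
into every polynomially weighted $H^s$, hence $V$ into $V$ by \eqref{eq:V}. The
identity holds on $\cS$ by \eqref{eq:cov} and extends by density.
\end{proof}

Fix $t>0$, a Gaussian datum $f_0$, and $\xi\in\CC^3$, with $\xi=0$ if
$\sigma\le1$. Put $f(\tau)=e^{-\tau P_\xi}f_0$. Let $A(\tau)$, $\tau\in[0,t]$,
be a $C^1$ path of similarities of size less than $\delta_0$. Let $\kappa(\tau)$
be continuous with $|\kappa-1|<\delta_0$ and $\int_0^t\kappa=t$. We consider
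\begin{equation}\label{eq:frame}
 \begin{gathered}
 \partial_\tau g+\cP g=0,\qquad g(0)=B_{A(0)}f_0,\\
 \cP=\kappa\,(i\xi\cdot Av+\cL_A)-(S^{-1}\dot Av)\cdot(\nabla_v-v/2).
 \end{gathered}
\end{equation}

\begin{proposition}\label{prop:cont}
Let $A$, $\kappa$, and $\cP\in L^\infty(0,t;\mathcal B(V,V'))$ depend
holomorphically on a parameter in a connected open set $U\subset\CC^n$, with
$\cP$ coercive for each parameter. Suppose that on a nonempty open subset of
$U\cap\RR^n$ the functions $A,\kappa$ are real and $\alpha>0$ on $[0,t]$. Then,
for every parameter in $U$, the functions $G=\mu^{1/2}g(t)$ and
$F=\mu^{1/2}f(t)$ satisfy
\begin{equation}\label{eq:cont}
 \hat G(\eta):=\int G(v)e^{-i\eta\cdot v}\,dv
 =e^{-3\alpha(t)}\int F(u)e^{-i\eta\cdot A(t)^{-1}u}\,du,\qquad\eta\in\RR^3 .
\end{equation}
\end{proposition}

\begin{proof}
For the real parameters in question put
$\tilde g(\tau)=B_{A(\tau)}f(\int_0^\tau\kappa)$. By Lemma~\ref{lem:sim}\,(b),
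$\tilde g\in L^2(0,t;V)$. For $\varphi\in\cS$, the map
$\tau\mapsto B_{A(\tau)}^*\varphi$ is $C^1$ with values in $\cS$. The chain rule,
the identity $\mu^{-1/2}\nabla\mu^{1/2}=\nabla-v/2$, and
Lemma~\ref{lem:sim}\,(b) therefore show that $\tilde g$ solves \eqref{eq:frame}
in $\cS'$. Hence $\tilde g\in H^1(0,t;V')$, and $\tilde g=g$ by uniqueness. So
$G=F\circ A(t)$, which is \eqref{eq:cont}.

The left side of \eqref{eq:cont} is holomorphic on $U$ by Lions' theorem, and
the right side because $Fe^{C|u|}\in L^1$ for all $C$. The identity theorem
concludes the proof.
\end{proof}

\subsection{Proof of the dissipation estimate}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
Let $\delta=\delta_0/7$, $\xi=k\in\ZZ^3$, and $\kappa=1$. For complex parameters
$|\alpha|<\delta$, $|y|<3\delta t$, $|z|<\delta$, take
$A(\tau)v=e^\alpha v+Z(\tau)$ with
\[
 Z(\tau)=6u(1-u)\frac yt+u(3u-2)z,\qquad u=\tau/t .
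\]
Then $Z(0)=0$, $Z(t)=z$, $\int_0^tZ=y$, $|Z|<6\delta$, and $|\dot Z|\le C/t$. By
\eqref{eq:coer} and \eqref{eq:sub}, $\cP$ is coercive, so
Proposition~\ref{prop:cont} applies.

Now set $\alpha=0$. Then $\hat G=e^{iz\cdot\eta}\hat F$ with $G\in L^2$ for all
$|z|<\delta$. Hence $F$ extends holomorphically to $|\Im v|<\delta$, and
$G=F(\cdot+z)$. In other words,
\[
 g(t)=B_zf(t):=e^{-z\cdot v/2-z\cdot z/4}f(t,v+z),
\]
which does not depend on $y$. The term $ik\cdot v$ is skew-symmetric. So
\eqref{eq:coer}, \eqref{eq:sub}, and Young's inequality give, with $C$
independent of $k$,
\begin{align*}
 \frac12\frac d{d\tau}\norm g^2
 &\le(k\cdot\Im Z+1)\norm g^2-\frac12\norm g_V^2
   +\frac Ct\norm g_V^{2/\sigma}\norm g^{2-2/\sigma}\\
 &\le\bigl(k\cdot\Im Z+Ct^{-m-1}\bigr)\norm g^2 .
\end{align*}
Integrating, and choosing $y=-2i\delta tk/|k|$ (or $y=0$ if $k=0$), we obtain
\begin{equation}\label{eq:mode}
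 \norm{B_ze^{-tP_k}f_0}\le\exp\bigl(Ct^{-m}-2\delta t|k|\bigr)\norm{f_0},
 \qquad|z|<\delta .
\end{equation}
A complex shift of $x$ by less than $\delta t$ costs at most the factor
$e^{\delta t|k|}$, and $e^{-\delta t|k|}\le Ct^{-2}\langle k\rangle^{-2}$.
Parseval's identity proves the claim for finite sums of terms
$e^{ik\cdot x}f_0(v)$, and density gives the general case.
\end{proof}

\begin{remark}
Estimate \eqref{eq:mode} is a dissipation estimate for the partial harmonic
oscillator $H=-t^2\Delta_x-\Delta_v+|v|^2/4$ in the sense of \cite{DSV}. Indeed,
$\partial_{z_j}^pB_z|_{z=0}$ is, up to sign, the $p$-th power of a creation
operator. Cauchy's inequalities and optimization in $p$ thus give
\[
 \norm{\mathbf 1_{(\lambda,\infty)}(H)\cT(t)}\le\exp(Ct^{-m}-c\sqrt\lambda).
\]
This rate is too slow for the spectral inequality of \cite{DSV}, whose constant
is $\exp(C\lambda^{(1+a)/2})$. We therefore apply their localization argument to
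the solution itself.
\end{remark}

\section{Uncertainty relation}\label{sec:ucp}

Uncertainty relations with an error term for Gelfand--Shilov spaces appear in
\cite{Mar,DS}. We need a version that tracks the shrinking radius in $x$. As in
\cite{DSV}, the local ingredient is due to Nazarov and Kovrijkine. After
rescaling, \cite[Lemma~1]{Kov} states the following. If $I\ni\tau_0$ is an
interval, $E\subset I$ has positive measure, and $\varphi$ is holomorphic with
$|\varphi|\le1$ on the disc of radius $5|I|$ around $\tau_0$, then
\begin{equation}\label{eq:kov}
 \sup_E|\varphi|\ge|\varphi(\tau_0)|^{1+\log_2(C|I|/|E|)}
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{lem:local}
Let $\Lambda\subset\RR^6$ be the closed unit cube and $\eps_0>0$. Let $\Phi$ be
holomorphic with $|\Phi|\le M$ on the complex $\eps_0$-neighborhood of
$\Lambda$. If $0\le\chi\le1$ and $\int_\Lambda\chi^2\ge e^{-\Theta}$ with
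$\Theta\ge1$, then for all $L\ge1$
\[
 \sup_\Lambda|\Phi|\le e^{-L}M+e^{C\Theta L}\norm{\chi\Phi}_{L^2(\Lambda)},
 \qquad C=C(\eps_0).
\]
\end{lemma}

\begin{proof}
We may assume that $M=1$ and $|\Phi(w_0)|>e^{-L}$ for some $w_0\in\Lambda$. Let
$E\subset\Lambda$ with $|E|\ge e^{-\Theta}/2$. Polar coordinates around $w_0$
provide a segment in $\Lambda$ starting at $w_0$ in which $E$ has relative length
at least $|E|/7$. Divide it into $N=N(\eps_0)$ equal pieces, so short that
\eqref{eq:kov} applies to the union of any two adjacent ones. On some piece, $E$
has relative length at least $|E|/7$. We reach that piece in at most $N$ steps,
each time using \eqref{eq:kov} with the next piece as the subset. One more
application gives
\[
 \sup_E|\Phi|\ge|\Phi(w_0)|^{C_1\Theta}\ge e^{-C_1\Theta L}.
\]
Consequently $\{|\Phi|<\frac12e^{-C_1\Theta L}\}$ has measure less than
$e^{-\Theta}/2$ in $\Lambda$. Hence
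$\norm{\chi\Phi}^2\ge\frac18e^{-\Theta-2C_1\Theta L}$, and the claim follows from
$\sup_\Lambda|\Phi|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Taking $y=0$ and $z=\pm\delta e_j/2$ in the definition of $\cN_t$ gives
$\norm{e^{\pm\delta v_j/4}f}\le C\cN_t(f)$. With
$D=\TT^3\times[-4L/\delta,4L/\delta]^3$ we thus have
\begin{equation}\label{eq:tail}
 \norm f_{L^2(D^c)}\le Ce^{-L}\cN_t(f).
\end{equation}
Choose $r\in[t/2,t]$ with $2\pi/r\in\mathbb N$, and tile phase space by cells
$J=\Lambda_r(x_J)\times\Lambda_\rho(v_J)$. When a cell is rescaled to the unit
cube, $f$ becomes holomorphic on a $2\eps_0$-neighborhood, where $\eps_0\le1/4$
depends only on $\delta$ and $\rho$. Let $M_J$ be the supremum of $|f|$ on the
$\eps_0$-neighborhood. By the mean value inequality, $|J|M_J^2$ is at most a
constant times the average of $\norm{f(\cdot+iy,\cdot+iw)}^2_{L^2(2J)}$ over real
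$|y|<\delta t$, $|w|<\delta$. The doubled cells $2J$ have bounded overlap, so
\[
 \sum_J|J|M_J^2\le C\cN_t(f)^2 .
\]
If $J$ meets $D$, then $|v_J|\le CL$. By (H), Lemma~\ref{lem:local} applies with
$\Theta=C(t^{-b}+L^a)$ and yields
\[
 \norm f_{L^2(J)}\le e^{-L}|J|^{1/2}M_J+e^{C\Theta L}\norm{\chi f}_{L^2(J)} .
\]
Sum the squares over these cells and add \eqref{eq:tail}.
\end{proof}

\section{Observability and null-controllability}\label{sec:obs}

The linear result follows by telescoping as in \cite{Mil,AEWZ}; see \cite{EMZ}
for the role of a radius of analyticity that is independent of time. Since the
sensor is sparse, our time steps decrease polynomially rather than
geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:control}\,(a)]
Let $n=0$, or let $n=2$ and $\chi$ be regular. In the second case, for all
$\eps>0$,
\[
 \norm{\chi f}\le\eps\norm{\chi f}_2+\eps^{-1}\norm{\chi f}_{-2},
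 \qquad \norm{\chi f}_2\le C\norm f_2\le Ct^{-2}\cN_t(f).
\]
Take $\eps=\exp(-L-CL(t^{-b}+L^a))$ with $C$ from Theorem~\ref{thm:ucp}. In both
cases we obtain, with a larger $C$,
\[
 \norm f_{-n}\le Ct^{-2}e^{-L}\cN_t(f)
 +\exp\bigl(CL(t^{-b}+L^a)\bigr)\norm{\chi f}_{-n}.
\]
Let $u(\tau)=\cT(\tau)g$. Apply this inequality and Theorem~\ref{thm:diss} at
the times $\tau\in[t/2,t]$, with $L$ a large multiple of $t^{-m}$. Use
$\norm{u(t)}_{-n}\le\norm{u(\tau)}_{-n}$, square, and average over $\tau$. With
$\beta=\max\{b,am\}<1$ this gives
\begin{equation}\label{eq:step}
 \norm{u(t)}_{-n}^2\le e^{-t^{-m}}\norm g_{-n}^2
 +e^{C_2t^{-m-\beta}}\int_0^t\norm{\chi u}_{-n}^2\,d\tau,\qquad0<t\le1 .
\end{equation}

Choose $\nu>1$ with $\nu\beta<1$, and set $T_j=\sum_{i\ge j}i^{-\nu}$ and
$w_j=\exp(-C_2j^{\nu(m+\beta)})$. Since $\nu(m+\beta)-1<\nu m$, there is $j_0$
with $w_je^{-j^{\nu m}}\le w_{j+1}$ for $j\ge j_0$. For such $j$, inequality
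\eqref{eq:step} on $[T_{j+1},T_j]$ implies
\[
 w_j\norm{u(T_j)}_{-n}^2-w_{j+1}\norm{u(T_{j+1})}_{-n}^2
 \le\int_{T_{j+1}}^{T_j}\norm{\chi u}_{-n}^2\,d\tau .
\]
Let $j_1\ge j_0$ be minimal with $T_{j_1}\le T$, so that
$j_1\le CT^{-1/(\nu-1)}$. Summing over $j\ge j_1$ proves \eqref{eq:obs} with
$K_T^2=1/w_{j_1}\le\exp(CT^{-q})$, where $q=\nu(m+\beta)/(\nu-1)$.
\end{proof}

For the nonlinear equation we use a well-known quadratic iteration, cf.\
\cite{ACU} and the survey \cite{Marb}.

\begin{proof}[Proof of Theorem~\ref{thm:control}\,(b)]
On an interval $I$ of length $\tau\le1$, let
$\cE=C(I;X_2)\cap L^2(I;H^2(\TT^3;V))$ and $\cE'=L^2(I;H^2(\TT^3;V'))$. The
energy estimate for $P_k$ is uniform in $k$. Hence the linear equation with
datum $f_*$ and source $R$ has a solution with
$\norm f_\cE\le C(\norm{f_*}_2+\norm R_{\cE'})$. Apply \eqref{eq:tri} to Fourier
coefficients and use that $H^2(\TT^3)$ is an algebra. This gives
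$\norm{\Gamma(f,g)}_{\cE'}\le C\norm f_\cE\norm g_\cE$.

By (a), there is a control such that the solution $f^{\rm lin}$ of
\eqref{eq:lin} with datum $f_*$ vanishes at the end of $I$. The norms of the
control and of $f^{\rm lin}$ are at most $\exp(C\tau^{-q})\norm{f_*}_2$. If this
quantity is small, the contraction principle yields a solution $f$ of
\eqref{eq:nonlin} with the same datum and control, and
$\norm{f-f^{\rm lin}}_\cE\le C\norm{f^{\rm lin}}_\cE^2$. So there is $C_3$ such
that, with $K=\exp(C_3\tau^{-q})$, the bound $\norm{f_*}_2\le K^{-4}$ implies
\[
 \norm f_\cE+\norm h_{L^2(I;X_2)}\le K^{-3},\qquad
 \norm{f(\max I)}_2\le K^{-6}.
\]
Use consecutive intervals of lengths $\tau_j=(1-\theta)\theta^jT$, $j\ge0$,
where $\theta^{-q}=3/2$. The corresponding constants satisfy
$K_j^{-6}=K_{j+1}^{-4}$. Hence the construction can be iterated if
$\norm{f_0}_2\le K_0^{-4}$. The bounds $K_j^{-3}$ are summable, and $f(t)\to0$
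as $t\to T$.
\end{proof}

\section{Obstructions and comparison with the model equations}\label{sec:neg}

We construct solutions that violate \eqref{eq:obs}. Wave packets and contour
shifts were used to this end for the fractional heat equation in \cite{Koe}.
Here the symmetries replace the explicit formulas. In the first two subsections
the solutions do not depend on $x$, and lower bounds come from Jensen's
inequality
\begin{equation}\label{eq:jensen}
 \norm{e^{-T\cL}f_0}\ge\norm{f_0}\exp\bigl(-T\norm{f_0}_V^2/\norm{f_0}^2\bigr).
\end{equation}
Proposition~\ref{prop:cont} applies with $\xi=0$, $\kappa=1$, and the family of
all constant $A$ of size less than $\delta_0$. Denote the solutions of
\eqref{eq:frame} by $g_A$. By \eqref{eq:coer},
\begin{equation}\label{eq:const}
 \norm{g_A(t)}\le e^t\norm{B_Af_0}.
\end{equation}

\subsection{Gaps at large speeds}

\begin{proof}[Proof of Theorem~\ref{thm:neg}\,(a)]
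Take $A=e^\alpha I$ with a small $\alpha>0$, and put
$\eps_1=(1-e^{-2\alpha})/4$. Then
$\norm{B_Af}=e^{-3\alpha/2}\norm{e^{-\eps_1|v|^2}f}$. So \eqref{eq:const} and
density give the estimate
\begin{equation}\label{eq:gauss}
 \norm{e^{\mp\eps_1|v|^2}e^{-t\cL}f_0}\le e^t\norm{e^{\mp\eps_1|v|^2}f_0}
\end{equation}
with the upper sign. The lower sign follows by duality, as $\cL$ is
self-adjoint.

Let $f_0$ be a translate of a fixed normalized bump function, supported in
$||v|-R_j|\le\ell/4$. Using the upper sign inside the shell's inner sphere and
the lower sign outside its outer sphere, we get
$\norm{\chi e^{-t\cL}f_0}\le Ce^{T-\eps_1\ell R_j}$ for $t\le T$ and large $j$.
On the other hand, \eqref{eq:V} and \eqref{eq:jensen} give
$\norm{e^{-T\cL}f_0}\ge\exp(-CT(1+R_j^{\gamma+2s}))$. Letting $j\to\infty$
contradicts \eqref{eq:obs} if $\gamma+2s<1$, or if $\gamma+2s=1$ and
$CT<\eps_1\ell$.
\end{proof}

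\subsection{Gaps at bounded speeds}

\begin{proof}[Proof of Theorem~\ref{thm:neg}\,(b)]
Let $v_0$ be the center of the ball. For $N\ge2$ consider the Gaussian datum
\[
 f_0=\mu^{-1/2}\exp\bigl(iNe_1\cdot(v-v_0)-\tfrac N2(v-v_0)\cdot(v-v_0)\bigr),
\]
and let $f(t)=e^{-t\cL}f_0$. We have $\norm{f_0}\ge cN^{-3/4}$ and, by
\eqref{eq:V}, $\norm{f_0}_V^2\le CN^{2s}\norm{f_0}^2$. Hence
$\norm{f(T)}\ge cN^{-3/4}e^{-CTN^{2s}}$. It suffices to show that
\begin{equation}\label{eq:small}
 \norm{f(t)}_{L^2(|v-v_0|\ge\ell)}\le C_Te^{-c'N},\qquad0\le t\le T,
\end{equation}
with $c'>0$ independent of $T$.

Fix $p\in\RR^3$ with $d=|p-v_0|\ge\ell$. All constants below are independent of
$p$ and $N$. With $\mathsf n=(v_0-p)/d$, set
\[
 X=d^{-1}\bigl((e_1\cdot\mathsf n)I+e_1\otimes\mathsf n-\mathsf n\otimes e_1\bigr),
 \qquad A_\zeta v=p+e^{\zeta X}(v-p).
\]
Then $X(v_0-p)=e_1$ and $\norm X\le2/d$. For small $\zeta\in\CC$, the similarity
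$A_\zeta$ fixes $p$ and has size $O(|\zeta|)$.

Let $\eps>0$ be small, $|\zeta|<2\eps$, and $|z|\le\eps^2$. Put
$G_\zeta=\mu^{1/2}g_{A_\zeta}(t)$. By \eqref{eq:cont}, replacing $A_\zeta$ by
$A_\zeta(\cdot+z)$ multiplies $\hat G_\zeta$ by $e^{iz\cdot\eta}$. Hence
$G_\zeta$ extends holomorphically to a tube,
\[
 G_\zeta(\cdot+z)=\mu^{1/2}g_{A_\zeta(\cdot+z)}(t),
\]
and $G_\zeta(p)$ is holomorphic in $\zeta$. For real $\zeta$, \eqref{eq:cont}
shows that $G_\zeta(p)=\mu(p)^{1/2}f(t,p)$. So this identity also holds for
$\zeta=i\eps$.

With $u=v-v_0$ we have
$A_{i\eps}(v+z)-v_0=u+i\eps e_1+O(\eps^2+\eps|u|)$. For small $\eps$ it follows
that
\[
 |(\mu^{1/2}f_0)(A_{i\eps}(v+z))|
 \le\exp\bigl(N(-\eps+C\eps^2-|u|^2/4)\bigr)\le e^{-\eps N/2-|u|^2/2}.
\]
By \eqref{eq:const}, $\norm{g_{A_{i\eps}(\cdot+z)}(t)}\le Ce^{T-\eps N/2}$. The
mean value inequality for $G_{i\eps}$ at $p$ now gives
\[
 |f(t,p)|\le Ce^{T+|p|/2-\eps N/2}.
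\]
We use this bound for $|p|\le\sqrt N$. For the remaining velocities,
\eqref{eq:gauss} gives $\norm{f(t)}_{L^2(|v|>\sqrt N)}\le Ce^{T-\eps_1N}$. This
proves \eqref{eq:small}.
\end{proof}

\subsection{Spatial gaps}

Let $Q$ now be the Landau operator with $\gamma=0$. Then
$\norm{\nabla g}+\norm{vg}\lesssim\norm g_V$ by \eqref{eq:V}. For $\xi\in\CC$ we
write $P_\xi=i\xi v_1+\cL$. We need an upper bound for complex frequencies and a
lower bound for real ones. The first is obtained along a complex path in time.

\begin{lemma}\label{lem:sector}
There are $c_1,t_1>0$ such that, for every Gaussian datum $f_0$,
\[
 \sup\bigl\{\norm{e^{-tP_\xi}f_0}:0<t\le t_1,\ |\arg\xi|\le c_1\sqrt t\,\bigr\}
 <\infty .
\]
\end{lemma}

\begin{proof}
In Proposition~\ref{prop:cont} take
\[
 A(\tau)=e^{\alpha-\zeta(1-\tau/t)}I,\qquad
 \kappa(\tau)=\frac{\zeta}{e^\zeta-1}e^{\zeta(1-\tau/t)}.
\]
The parameters $(\alpha,\zeta)$ range over the convex set given by
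$|\alpha|,|\zeta|<\delta_1$ and $(\Im\zeta)^2<c\,t\Re\zeta$, with small constants
$\delta_1,c$. The real parameters with $\alpha>\zeta>0$ are admissible, and
\[
 \cP=i\xi e^\alpha\frac\zeta{e^\zeta-1}v_1+\kappa\cL_A
 -\frac\zeta t\,v\cdot(\nabla-v/2).
\]
Since $\Re\langle v\cdot\nabla g,g\rangle\le0$, we have
\[
 \Re\Bigl\langle\frac\zeta t\,v\cdot(\nabla-v/2)g,g\Bigr\rangle
 \le-\frac{\Re\zeta}{2t}\norm{vg}^2+\frac{|\Im\zeta|}t\norm{vg}\norm{\nabla g}
 \le\frac c2\norm{\nabla g}^2\le\frac14\norm g_V^2 .
\]
Together with \eqref{eq:coer} and \eqref{eq:sub}, this shows that $\cP$ is
coercive. For $\alpha=0$ we have $A(t)=I$, so \eqref{eq:cont} says that
$g(t)=e^{-tP_\xi}f_0$.

Let $\zeta=\delta_1/2+i\theta$. The argument of $(e^\zeta-1)/\zeta$ vanishes at
$\theta=0$ and has $\theta$-derivative at least $1/4$. If $c_1,t_1$ are small
and $|\arg\xi|\le c_1\sqrt t$, we can therefore choose an admissible $\theta$ for
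which $\xi\zeta/(e^\zeta-1)$ is real. The first term of $\cP$ is then
skew-symmetric, and $\norm{g(t)}\le e^t\norm{B_{A(0)}f_0}$. The right side is
bounded by Lemma~\ref{lem:sim}\,(a).
\end{proof}

Let $Y(\eta)=\Im(\eta_2+i\eta_3)^3$. For $0<\beta\le1/2$ define
$f_\beta=\mu^{-1/2}F_\beta$ by $\hat F_\beta=Y(\eta)e^{-\beta|\eta|^2}$. Since
$Y$ is harmonic, $F_\beta$ is a multiple of $Y(v)e^{-|v|^2/4\beta}$, so $f_\beta$
is a Gaussian datum.

\begin{lemma}\label{lem:lower}
There are absolute constants $C_*,k_0$ such that
\[
 \norm{e^{-tP_k}f_\beta}\ge e^{-(2\beta+C_*t)k}
 \quad\text{for all } k\ge k_0,\ t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $F(t)=\mu^{1/2}e^{-tP_k}f_\beta$, and let $\varphi$ be the angle around the
first axis. The operator $P_k$ commutes with the orthogonal maps fixing $e_1$.
So $F(t)$ and $\hat F(t)$ depend on $\varphi$ only through the factor
$\sin3\varphi$. In particular, the moments of $F(t)$ of order at most two
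vanish. As $\mathsf a$ is a quadratic polynomial, $Q(F,\mu)=0$.

From $\mathsf a*\mu=(|v|^2+2)I-v\otimes v$ and $\mathsf a*\nabla\mu=-2v$ we get
\[
 Q(\mu,F)=2\Delta F+2\nabla\cdot(vF)+\Delta_{\mathbb S^2}F .
\]
Hence $\Phi=\Re\hat F$ is a classical solution of
\[
 \partial_t\Phi=\mathcal A\Phi,\qquad
 \mathcal A=\Delta_{\mathbb S^2}+(ke_1-2\eta)\cdot\nabla_\eta-2|\eta|^2 .
\]
It vanishes on the boundary of the wedge $\mathcal W=\{0<\varphi<\pi/3\}$. It
also tends to zero at infinity, locally uniformly in $t$, because $F$ is
continuous with values in $L^1$.

We construct a subsolution. Put $n=\sqrt k$, $\varrho=|\eta|/n$,
$u=\eta_1/|\eta|$, and
\[
 p=\varrho-1,\quad q=u+p,\quad\psi=1-16p^2-16q^2,\quad
 W=\psi_+^{\,n}\sin3\varphi .
\]
On $\{\psi>0\}$ we have $|p|,|q|\le1/4$ and $|u|\le1/2$. Moreover,
$k\partial_{\eta_1}=nD$ with
$D=u\partial_\varrho+\varrho^{-1}(1-u^2)\partial_u$, and
\[
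 D\psi=32p^2-32q^2-32q\varrho^{-1}(1-u^2)\ge2-2\psi-C|q|,
 \qquad\partial_u\psi=-32q .
\]
Since
$\Delta_{\mathbb S^2}=\partial_u(1-u^2)\partial_u+(1-u^2)^{-1}\partial_\varphi^2$,
we find on $\mathcal W\cap\{\psi>0\}$, for large $n$,
\begin{align*}
 \frac{\mathcal AW}W
 &\ge n^2\frac{D\psi}\psi+n(n-1)(1-u^2)\frac{(\partial_u\psi)^2}{\psi^2}
  -\frac{Cn}\psi-Cn^2\\
 &\ge n^2\Bigl(\frac{2-C/n}\psi-C\frac{|q|}\psi+\frac{q^2}{\psi^2}-C\Bigr)
 \ge-C_*k .
\end{align*}
For large $n$ we also have $W\in C^2$ and $\Phi(0)\ge e^{-2\beta k}W$ on
$\mathcal W$.

Thus $Z=\Phi-e^{-(2\beta+C_*t)k}W$ satisfies $\partial_tZ\ge\mathcal AZ$ in
$\mathcal W$. It is nonnegative initially and vanishes on $\partial\mathcal W$
and at infinity. At a negative minimum of $e^{-t}Z$ over a bounded time interval
we would have $\partial_tZ<0\le\mathcal AZ$. Hence $Z\ge0$. Evaluate at a point
where $W=1$, and use $|\Phi|\le\norm F_{L^1}\le\norm{\mu^{-1/2}F}$.
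\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}\,(c)]
Let $T\le\min\{t_1/2,1/2\}$, $\vartheta=c_1\sqrt T$, and
$\phi_\xi(t)=e^{-(T+t)P_\xi}f_T$, that is, $\beta=T$. This function is entire in
$\xi$. By Lemma~\ref{lem:sector} it is bounded for $|\arg\xi|\le\vartheta$ and
$0\le t\le T$. For integers $N\ge k_0$ consider the solution
\[
 u(t,x)=\sum_{k\ge1}k^Ne^{-k}e^{ikx_1}\phi_k(t)=\cT(t)u(0),
\]
and put
\[
 I(t,y)=\int_0^\infty\xi^Ne^{-\xi}e^{i\xi y}\phi_\xi(t)\,d\xi,\qquad y\in\RR .
\]
Rotating the ray to $\arg\xi=\vartheta\operatorname{sgn}y$ gives
\[
 \norm{I(t,y)}\le C_TN!\,(\cos\vartheta+|y|\sin\vartheta)^{-N-1}.
\]
By Poisson summation, $u(t,x)=\sum_{j\in\ZZ}I(t,x_1+2\pi j)$. For small $T$ we
have $\cos\vartheta+\ell\sin\vartheta\ge e^{\ell\vartheta/2}$, and therefore
\[
 \norm{\chi u(t)}\le C_TN!\,e^{-\ell c_1\sqrt T\,N/2},\qquad0\le t\le T .
\]
The coefficient $k=N$ and Lemma~\ref{lem:lower} give
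$\norm{u(T)}\ge N^Ne^{-N}e^{-2(1+C_*)TN}$. By Stirling's formula,
\eqref{eq:obs} fails as $N\to\infty$ once $2(1+C_*)T<\ell c_1\sqrt T/2$.
\end{proof}

\begin{remark}
The Kolmogorov and Kramers--Fokker--Planck semigroups damp the spatial frequency
$k$ like $\exp(-ct^3|k|^2)$, which is why they tolerate spatial gaps. For the
Landau operator with $\gamma=0$, Lemma~\ref{lem:lower} with $\beta=t$ shows that
the rate $\exp(-ct|k|)$ in \eqref{eq:mode} is optimal up to the constant. So the
ultra-analytic smoothing of the models and of the homogeneous equation
\cite{MX1} does not occur in the variable $x$.
\end{remark}

\end{document}
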